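# THE MOSER–TRUDINGER INEQUALITY ON THE MODULI SPACE OF KÄHLER–EINSTEIN FANO MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $X$ be a Fano manifold of dimension $n\ge2$ with a Kähler–Einstein metric $\omega\in c_1(X)$. Put $V=c_1(X)^n$, and let $P(X,\omega)$ be the space of Kähler potentials. Ding and Tian [DT] showed that the functional
$$F_\omega(\phi)=J_\omega(\phi)-\frac1V\int_X\phi\,\omega^n-\log\Big(\frac1V\int_Xe^{-\phi}\omega^n\Big)$$
is bounded below on $P(X,\omega)$. Here $J_\omega$ is Aubin's energy. Let $\Lambda_1$ be the space of eigenfunctions of $\omega$ with eigenvalue one, and let $\lambda_2$ be the least eigenvalue larger than one. Tian [T] conjectured that
$$F_\omega(\phi)\ge\delta J_\omega(\phi)-C\qquad\text{for }\phi\perp\Lambda_1 .$$
Tian and Zhu [TZ] obtained this with a small power of $J_\omega$. Song [S] proved the linear inequality when $\alpha(X)>\frac n{n+1}$, with constants stated in terms of $n$, $\alpha(X)$ and $\lambda_2-1$. Phong, Song, Sturm and Weinkove [PSSW] proved it when $\Lambda_1=0$, and Darvas and Rubinstein [DR] proved it in general.

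The constants in [PSSW] and [DR] depend on $X$ in an uncontrolled way. Pan and Trusiani [PT] made them uniform in a family near a K-stable fibre. The remaining difficulty arises when $X$ approaches a singular variety with a larger automorphism group, for then $\lambda_2\to1$. In this paper we determine how the inequality degenerates, on the whole moduli space. Put
$$\gamma=\min(\lambda_2-1,\,1).$$

**Theorem 1.** *There are constants $\delta,c,C>0$, depending only on $n$, such that the following hold on every Kähler–Einstein Fano manifold $(X,\omega)$ of dimension $n$.*

*(i) For all $\phi\in P(X,\omega)$ with $\phi\perp\Lambda_1$,*
$$F_\omega(\phi)\ \ge\ \delta J_\omega(\phi)-C\log\frac2\gamma .$$

*(ii) There is $\phi\in P(X,\omega)$ with $\phi\perp\Lambda_1$ such that*
$$F_\omega(\phi)\le C,\qquad J_\omega(\phi)\ge c\log\frac1\gamma-C .$$

Thus the slope depends only on the dimension. The best additive constant has order $\log(1/\gamma)$ on every $X$ for which $\gamma$ is small. Inequality (i) also holds for the K-energy, which dominates $F_\omega$.

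The proof rests on an algebraic description of $\gamma$. Let $\mathcal M$ be the projective K-moduli space of smoothable K-polystable Fano varieties of dimension $n$, with the distance from a fixed projective embedding. Let $\mathcal M_j\subset\mathcal M$ be the closed set of varieties whose automorphism group has dimension at least $j$. We truncate distances at $1$, and take the distance to the empty set to be $1$. Put
$$d(X)=\operatorname{dist}\big([X],\mathcal M_{e+1}\big),\qquad e=\dim\operatorname{Aut}(X).$$

**Theorem 2.** *There are constants $a,A,c,C>0$ such that every Kähler–Einstein Fano manifold of dimension $n$ satisfies*
$$c\,d(X)^A\ \le\ \gamma\ \le\ C\,d(X)^a .$$

For example, the moduli space of cubic surfaces has one point with infinite automorphism group, namely $x_0^3=x_1x_2x_3$ [OSS]. As a smooth cubic approaches this point, $\lambda_2-1$ decays polynomially and the best constant in Tian's inequality grows logarithmically. A general cubic has $\alpha=\frac34$ [Ch], so the dependence on $\lambda_2-1$ in [S] cannot be removed.

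Spectral convergence [FHS, CWZ] shows that $\gamma\to0$ exactly when $d(X)\to0$, but it gives no rate. When $\Lambda_1=0$, a slope depending only on $n$ can be deduced from [LXZ, Z2], with no control of the additive constant. Near a smooth limit, both theorems are suggested by the finite-dimensional moment map model of [Sz2]. That model is not available at singular limits.

We use holomorphic approximation instead. Bergman potentials allow us to move a metric from one manifold to a nearby one, with a polynomially small loss in $F$ (§4). The idea of combining the partial $C^0$ estimate at all levels with Skoda's division theorem comes from Guo, Kołodziej, Song and Sturm [GKSS], who used it to prove Hölder estimates on a single manifold. We then construct almost minimizers of $F$ that are far apart. The continuity method (§2) shows that this forces $\gamma$ to be small. Our constants come from compactness and are not effective.

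## §2. The continuity method

From now on $a,A,c,C$ denote positive constants depending only on $n$, which may change from line to line. All Kähler metrics lie in $c_1(X)$. We write
$$dd^c=\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad \Delta=g^{i\bar j}\partial_i\partial_{\bar j},\qquad \langle f\rangle_\alpha=\frac1V\int_Xf\alpha^n .$$
Let $\mu_\alpha$ be the probability measure whose Ricci form is $\alpha$. For $\beta=\alpha+dd^cu$ put
$$E_\alpha(u)=\frac1{(n+1)V}\sum_{i=0}^n\int_Xu\,\alpha^i\wedge\beta^{n-i},\qquad F(\alpha,\beta)=-E_\alpha(u)-\log\int_Xe^{-u}d\mu_\alpha,$$
$$J(\alpha,\beta)=\langle u\rangle_\alpha-E_\alpha(u),\qquad I(\alpha,\beta)=\langle u\rangle_\alpha-\langle u\rangle_\beta,\qquad |\alpha-\beta|=\operatorname{osc}u .$$
The functional $F$ is a cocycle. We have $\frac1{n+1}I\le J\le I\le|\alpha-\beta|$. By [BBEGZ],
$$I(\alpha_1,\alpha_3)\le C\big(I(\alpha_1,\alpha_2)+I(\alpha_2,\alpha_3)\big).\tag{2.1}$$

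Suppose $X$ is Kähler–Einstein. By Bando and Mabuchi [BM], its Kähler–Einstein metrics form one orbit of $\operatorname{Aut}_0(X)$. On this orbit $\omega\mapsto J(\omega,\beta)$ is proper and strictly convex. The minimizer is the unique $\omega$ for which the potential of $\beta$ is perpendicular to $\Lambda_1$, and it depends continuously on $\beta$. We denote the minimum by $\bar J(\beta)$.

We recall three standard facts.

First, suppose $\operatorname{Ric}\alpha\ge\frac12\alpha$. Then the diameter and the Sobolev constant are uniformly bounded, since $V\ge1$. The heat kernel is at most $Cs^{-n}$ for $s\le1$, and $\langle u\rangle_\alpha\ge\sup u-C$ for $\alpha$-psh $u$.

Second, if $\operatorname{Ric}\alpha\ge t\alpha$ with $t>0$, Berndtsson's convexity theorem [Bn] gives
$$\log\langle e^{-tu}\rangle_\alpha\le-tE_\alpha(u)\quad\text{for bounded $\alpha$-psh }u.\tag{2.2}$$

Third, let $X$ be K-semistable, let $\beta$ be Kähler and let $0<\tau\le\frac12$. By [L2, Sz1, BM], there is a unique metric $\beta_\tau$ with
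$$\operatorname{Ric}\beta_\tau=(1-\tau)\beta_\tau+\tau\beta ,$$
and it depends continuously on $\beta$.

**Lemma 2.1.** *We have $F(\beta_\tau,\beta)\ge\tau J(\beta_\tau,\beta)$. If $\omega$ is Kähler–Einstein, then also $F(\omega,\beta)\ge\tau J(\beta_\tau,\beta)$.*

*Proof.* Put $\alpha=\beta_\tau$ and $\beta=\alpha+dd^cu$. Then $\mu_\alpha$ is proportional to $e^{\tau u}\alpha^n$. By (2.2) and Jensen's inequality,
$$F(\alpha,\beta)=-E_\alpha(u)-\log\langle e^{-(1-\tau)u}\rangle_\alpha+\log\langle e^{\tau u}\rangle_\alpha\ge-\tau E_\alpha(u)+\tau\langle u\rangle_\alpha .$$
The second claim follows because $F(\omega,\beta_\tau)\ge0$. ∎

**Lemma 2.2.** *Let $\operatorname{Ric}\alpha\ge\frac12\alpha$. Then $\mu_\alpha\le C\alpha^n$, and every $\alpha$-psh function $u$ with $\sup u=0$ satisfies*
$$\int_{\{u\le-s\}}\alpha^n\le Ce^{-s/8n}.$$

*Proof.* Write $2\operatorname{Ric}\alpha-\alpha=\alpha+dd^cf$ with $\sup f=0$. Then $f$ is $\alpha$-psh, $\mu_\alpha$ is proportional to $e^{f/2}\alpha^n$, and $\langle e^{f/2}\rangle_\alpha\ge c$. This gives the first claim.

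For the second, put $\epsilon=1/2n$ and $w=\epsilon\max(u,-s)$. The measure $(\alpha+dd^cw)^n$ is the sum of $(1-\epsilon)^n\alpha^n$ and a positive measure of mass at most $V/2$. Hence
$$E_\alpha(w)\ge\frac1V\int w\,(\alpha+dd^cw)^n\ge-C-\frac{\epsilon s}2 .$$
Now apply (2.2) to $w$ with $t=\frac12$. ∎

**Proposition 2.1.** *If $\omega$ is Kähler–Einstein, then every Kähler metric $\beta$ satisfies*
$$\bar J(\beta)\le C+C\gamma^{-2n-2}F(\omega,\beta).$$

*Proof.* We show that for $\tau=c\gamma^{2n+2}$ the metric $\beta_\tau$ is within oscillation $1$ of a Kähler–Einstein metric. Lemma 2.1 and (2.1) then give the result.

Choose $\omega$ to minimize $J(\cdot,\beta_\tau)$. Averages and norms are taken with respect to $\omega$ unless indicated. Write
$$\beta_\tau=\omega+dd^c\psi,\qquad\beta=\omega+dd^c\phi,$$
with $\langle\psi\rangle=0$, $\psi\perp\Lambda_1$ and $\sup\phi=0$. With $t=1-\tau$, the equation is
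$$\beta_\tau^n=e^h\omega^n,\qquad h=b-t\psi-\tau\phi,$$
where $b$ is a constant.

Assume that $\|\psi\|_\infty\le\gamma/2$. Since $\phi-\psi$ is $\beta_\tau$-psh, we have $\langle\phi\rangle_{\beta_\tau}\ge-C$. Therefore
$$e^b\langle e^{-t\psi}\rangle=\langle e^{\tau\phi}\rangle_{\beta_\tau}\ge e^{-C\tau}.$$
As $\langle e^{-t\psi}\rangle\le1+\|\psi\|_2^2$ and $\phi\le0$, this yields
$$0\le-\langle h\rangle\le-b\le C\tau+\|\psi\|_2^2.\tag{2.3}$$
The arithmetic–geometric mean inequality gives $\chi:=\Delta\psi-h\ge0$, and $\langle\chi\rangle=-\langle h\rangle$. Multiplying $\Delta\psi+t\psi=\chi+b-\tau\phi$ by $-\psi$ and integrating, we get
$$\gamma\|\psi\|_2^2\le\|\psi\|_\infty\langle\chi-\tau\phi\rangle\le\frac\gamma2\big(C\tau+\|\psi\|_2^2\big).$$
So $\|\psi\|_2^2\le C\tau$. By (2.3) and Pinsker's inequality, $\langle|e^h-1|\rangle\le C\sqrt\tau$. Thus the $L^1$ norms of $\psi$ for both $\omega$ and $\beta_\tau$ are at most $C\sqrt\tau$.

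We have $\Delta_\omega\psi\ge-n$ and $\Delta_{\beta_\tau}(-\psi)\ge-n$. The two heat kernel bounds give
$$\|\psi\|_\infty\le C(s^{-n}\sqrt\tau+s)\qquad(0<s\le1).$$
Hence $\|\psi\|_\infty\le C\tau^{1/(2n+2)}\le\gamma/4$ if $c$ is small.

So $\|\psi\|_\infty$ never equals $\gamma/2$, whatever $\beta$ is. Join $\beta$ to a Kähler–Einstein metric by a segment. At that end $\psi=0$, so by continuity $\|\psi\|_\infty<\gamma/2$ along the whole segment. ∎

## §3. Bergman embeddings and the moduli space

Given $\alpha$, choose a Hermitian metric on $-K_X$ with curvature $\alpha$. Give $H_k=H^0(X,-kK_X)$ the norm $\|s\|^2=k^n\int|s|^2\alpha^n$. Let $\rho_k=\sum|s_i|^2$ for an orthonormal basis $\{s_i\}$. We need two known results. The first is due to K. Zhang [Z1] and builds on [DS, LS].

**Theorem 3.1.** *There is $D=D(n)$ such that $c\le\rho_k\le C$ whenever $\operatorname{Ric}\alpha\ge\frac12\alpha$ and $D$ divides $k$.*

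**Theorem 3.2** ([DS, TW, JWZ]). *Let $m$ be sufficiently divisible, depending on $n$. Suppose $\operatorname{Ric}\alpha_i\ge(1-\tau_i)\alpha_i$ on Fano manifolds $X_i$, with $\tau_i\to0$. Embed $X_i$ by an orthonormal basis of $H_m$. Then a subsequence converges in the Hilbert scheme to a Kähler–Einstein $\mathbb Q$-Fano variety $Y$, embedded by $|-mK_Y|$.*

Such a $Y$ is K-polystable [Be]. We fix a sufficiently divisible multiple $m$ of $(n+1)D$.

We also use the K-moduli theorem [X]. The K-semistable $\mathbb Q$-Fano varieties with a given Hilbert polynomial, embedded in $\mathbb P^N$ by $|-mK|$, form a locally closed subscheme of the Hilbert scheme. It has a projective good quotient by $G=SL(N+1)$. The closed orbits are the K-polystable varieties, and a multiple of the CM line bundle descends to the quotient. Finitely many Hilbert polynomials occur. Let $\mathcal H$ be the closure of the locus of smooth varieties, and let $\pi:\mathcal H\to\mathcal M$ be its quotient.

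It suffices to prove the theorems when $[X]$ lies in a compact subset $Q_1$ of an affine open set $U\subset\mathcal M$ on which the descended CM bundle is trivial. Fix a compact semialgebraic neighbourhood $Q\subset U$ of $Q_1$. The variety $Z=\pi^{-1}(U)$ is affine. We embed it equivariantly as a closed subset of a $G$-module $W$, with an $SU(N+1)$-invariant norm.

For $z\in Z$, let $X_z\subset\mathbb P^N$ be the corresponding variety, and let $G_z$ be the stabilizer. We call $z$ *smooth* if $X_z$ is smooth. Put $\theta=\omega_{FS}/m$.

A *normalized point* for a metric $\alpha$ is the point obtained from an orthonormal basis of $H_m$. If $\operatorname{Ric}\alpha\ge\frac12\alpha$, then at such a point
$$\alpha=\theta+dd^cu_0,\qquad u_0=-\tfrac1m\log\rho_m,\qquad|u_0|\le C.\tag{3.1}$$
If $\alpha$ is Kähler–Einstein, the gradient estimate for sections [DS] also gives $\theta\le C\alpha$.

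By Theorem 3.2, there are $\tau_0\in(0,\frac12]$ and $r_0$ with the following property. All normalized points over $Q$, for metrics with $\operatorname{Ric}\alpha\ge(1-\tau_0)\alpha$, lie in $B_0=\{z\in Z:|z|\le r_0\}$. Indeed, otherwise a sequence with $\tau_i\to0$ would leave every compact subset of $Z$, while converging to a point of $\mathcal H$ over $Q$.

Each fibre of $\pi$ contains one $SU(N+1)$-orbit of vectors of minimal norm. These *minimal vectors* lie in the closed orbit and have self-adjoint stabilizers. Those over $Q$ form a compact semialgebraic set [KN, N]. We enlarge $r_0$ so that $B_0$ contains them, and put $B=\{z\in Z:|z|\le r_0+1\}$.

We shall use the Łojasiewicz inequalities in the following forms [BCR, §2.6]. Let $f,g$ be semialgebraic functions on a compact semialgebraic set, with $g$ continuous.

- If $f$ is continuous and vanishes where $g$ does, then $|f|\le C|g|^a$.
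- If $f$ is locally bounded on $\{g\ne0\}$, then $|f|\le C|g|^{-A}$ there.

For instance, minimal vectors $v,w$ over $Q$ satisfy
$$\min_{k\in SU(N+1)}|v-kw|\le C\operatorname{dist}(\pi v,\pi w)^a.\tag{3.2}$$

For $g\in G$ put $\ell(g)=\log(\|g\|\,\|g^{-1}\|)$. This function is subadditive and is comparable to the distance in the symmetric space of $G$. Let $\mathfrak p$ be the space of traceless Hermitian matrices. If $G_z$ is self-adjoint, then $\mathfrak p_z=\mathfrak p\cap\operatorname{Lie}G_z$ has real dimension $\dim G_z$. The orbit of $G_z$ in the symmetric space is totally geodesic. Hence every $g$ can be written as $ke^\xi h$ with $k$ unitary, $\xi\perp\mathfrak p_z$ and $h\in G_z$, and
$$\ell(e^\xi h)\ge c|\xi|\qquad(\xi\in\mathfrak p,\ \xi\perp\mathfrak p_z,\ h\in G_z).\tag{3.3}$$

For a minimal vector $v$ over $Q$, define
$$R(v)=\sup_{g:\ gv\in B}\ \inf_{h\in G_v}\ell(gh).$$

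**Lemma 3.1.** *If $\dim G_v=j$, then $R(v)\le C+A\log\big(1/\operatorname{dist}(\pi v,\mathcal M_{j+1})\big)$.*

*Proof.* Let $\sigma(v)$ be the minimum of $|\xi v|$ over unit vectors $\xi\in\mathfrak p$ perpendicular to $\mathfrak p_v$. It is positive and continuous on the set of minimal vectors with $\dim G_v=j$.

For such $\xi$, the function $f(t)=|e^{t\xi}v|^2$ is convex, with $f'(0)=0$ and $f''\ge c\sigma^2$ on $[0,1]$. So $f(t)\ge c\sigma^2(t-1)$, and $R(v)\le C+C\sigma^{-2}$.

Thus $e^{R}$ is semialgebraic and locally bounded on this set. The frontier of the set lies over $\mathcal M_{j+1}$, and the second Łojasiewicz inequality applies. ∎

**Lemma 3.2.** *If $z,gz\in B$ are smooth, then on $X_z$*
$$\tfrac2m\ell(g)-C\le I(\theta,g^*\theta)\le|\theta-g^*\theta|\le\tfrac2m\ell(g).$$

*Proof.* The potential is $u=\frac1m\log(|gp|^2/|p|^2)$, which gives the upper bound.

For a unit linear form $l$, the integral $\int_{X_z}\log(|l(p)|^2/|p|^2)\,\theta^n$ is finite and continuous in $(z,l)$ [Mo]. It is therefore bounded for $z\in B$. Hence $\langle u\rangle_\theta\ge\frac2m\log\|g\|-C$. The same argument on $X_{gz}$ gives $\langle-u\rangle_{g^*\theta}\ge\frac2m\log\|g^{-1}\|-C$. ∎

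To compare different manifolds we use the Ding metric on the CM bundle, as in [Be, LWX]. On the universal family $\mathcal X\to Z$, the bundle $-mK_{\mathcal X/Z}$ differs from $\mathcal O(1)$ by a line bundle pulled back from $Z$. Give the latter a semialgebraic metric. Together with the Fubini–Study metric, this defines volume forms
$$\nu_z=\varrho\,\theta^n$$
on the fibres, with Ricci form $\theta$. The function $\varrho$ is continuous and semialgebraic on the locus $\mathcal X^\circ$ where the family is smooth. Over $B$ we have $\varrho\ge c$, because the $m$-th power of a regular $n$-form is a regular section of $mK_{\mathcal X/Z}$.

The CM bundle is the inverse of the Deligne pairing of $n+1$ copies of $-K_{\mathcal X/Z}$. A multiple of it has an invariant section on $Z$ with no zeros. Let $\eta(z)$ be the logarithm of the Deligne norm of this section, scaled so that a change of metric by $u$ changes it by $-E_\theta(u)$. For smooth $z$ put
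$$\mathcal D(z,\theta+dd^cu)=\eta(z)-E_\theta(u)-\log\int_{X_z}e^{-u}\nu_z .$$
The invariance of the section gives
$$\mathcal D(gz,g_*\alpha)=\mathcal D(z,\alpha),\qquad\mathcal D(z,\beta)-\mathcal D(z,\alpha)=F(\alpha,\beta).\tag{3.4}$$

The function $\eta$ is Hölder continuous on $B$. Indeed, by [Zh], it is locally a multiple of the logarithmic Mahler measure of the Chow form of $X_z$, plus the logarithm of a positive continuous semialgebraic function. The Mahler measure is Hölder continuous on nonzero polynomials of bounded degree, because $\{|P|\le r\|P\|\}$ has measure at most $Cr^a$.

**Lemma 3.3.** *If $z\in B$ is smooth, $\pi z\in Q$, and $\omega$ is a Kähler–Einstein metric on $X_z$, then $F(\omega,\theta)\le C$.*

*Proof.* Since $\varrho\ge c$, we have $\mathcal D(z,\theta)\le C$. Let $x$ be a normalized point for $\omega$. On $X_x$ we have $\mu_\theta\ge c\,\omega^n\ge c\,\theta^n$, so
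$$\int\nu_x\le C\inf_{X_x}\varrho .$$
The right side is uniformly bounded, because every fibre over the compact set $B$ meets $\mathcal X^\circ$. By (3.1), $\mathcal D(x,\omega)\ge-C$. Now use (3.4). ∎

## §4. Holomorphic approximation on nearby manifolds

In this section we prove the following.

**Proposition 4.1.** *Let $z\in B_0$ be a normalized point for a metric $\alpha$ with $\operatorname{Ric}\alpha\ge\frac12\alpha$. Let $z'\in Z$ be smooth, with $|z-z'|\le c$. Then there is a Kähler metric $\alpha'$ on $X_{z'}$ such that*
$$|\alpha'-\theta|\le C,\qquad\mathcal D(z',\alpha')\le\mathcal D(z,\alpha)+C|z-z'|^a .$$

We first extend the Bergman potentials of $\alpha$ to $\mathbb P^N$. Let $u_0$ be as in (3.1).

**Lemma 4.1.** *There is $T=T(n)>1$ with the following property. For each $j\ge1$ there is a $\theta$-psh function $u_j$ on $\mathbb P^N$ with $|u_j-u_0|\le C2^{-j}$ on $X_z$. On the $T^{-j}$-neighbourhood of $X_z$ it is smooth, with $|u_j|\le C$ and $\|u_j\|_{C^3}\le CT^j$.*

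*Proof.* Let $k=2^jm$. We claim that the multiplication map $H_k\otimes H_k\to H_{2k}$ has a right inverse of norm at most $C$.

Put $k'=k/(n+1)$, and let $\{t_i\}$ be an orthonormal basis of $H_{k'}$. By Theorem 3.1, $c\le\sum|t_i|^2\le C$. We apply Skoda's division theorem, in the global form of [Siu, L1]. Since $\operatorname{Ric}\alpha>0$, it writes any $s\in H_l$ with $(n+2)k'\le l\le2k$ as
$$s=\sum t_is_i,\qquad s_i\in H_{l-k'},\qquad\sum\|s_i\|^2\le C\|s\|^2 .$$
After $n+1$ steps, any $s\in H_{2k}$ is the image of a tensor in $H_{k'}^{\otimes(n+1)}\otimes H_k$ of norm at most $C\|s\|$. The multiplication $H_{k'}^{\otimes(n+1)}\to H_k$ has norm at most $C$, by the Cauchy–Schwarz inequality and $\rho_{k'}\le C$. This proves the claim.

For a unit vector $p\in K_X$, let $\mathrm{ev}_k(p)\in H_k^*$ be the evaluation functional, so that $|\mathrm{ev}_k|^2=\rho_k$. The transpose of the right inverse is a linear map $A_k$ with
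$$\|A_k\|\le C,\qquad A_k(\mathrm{ev}_k\otimes\mathrm{ev}_k)=\mathrm{ev}_{2k}.$$
Define polynomial maps on $H_m^*=\mathbb C^{N+1}$ by
$$P_0(q)=q,\qquad P_{j+1}(q)=A_{2^jm}\big(P_j(q)\otimes P_j(q)\big).$$
Then $P_j$ is homogeneous of degree $2^j$, and $P_j(\mathrm{ev}_m)=\mathrm{ev}_{2^jm}$.

These vectors have uniformly bounded length. So an error of size at most $1$ is multiplied by at most a fixed constant $T_0$ at each step. Consequently $c\le|P_j(q)|\le C$ whenever $|q-\mathrm{ev}_m(p)|\le cT_0^{-j}$ for some $p$. Put
$$u_j=\frac1{2^jm}\log|P_j(q)|^2-\frac1m\log|q|^2 .$$
On $X_z$ we have $u_j-u_0=(2^jm)^{-1}\log\rho_{2^jm}$. The remaining bounds follow from Cauchy's estimates, with $T$ large. ∎

Next we compare integrals on nearby fibres. Let $Gr$ be the Grassmannian of linear subspaces $\Pi\subset\mathbb P^N$ of codimension $n$, with its invariant probability measure. Crofton's formula states that
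$$\int_{X_z}f\,\omega_{FS}^n=\int_{Gr}\ \sum_{p\in X_z\cap\Pi}f(p)\,d\Pi .$$

**Lemma 4.2.** *Let $z,z'\in B$ and $\varepsilon=|z-z'|$. Then $X_{z'}$ lies in the $C\varepsilon^a$-neighbourhood of $X_z$. For $\Pi$ outside a set of measure $C\varepsilon^a$, there is a bijection $p\mapsto p'$ from $X_z\cap\Pi$ to $X_{z'}\cap\Pi$ with*
$$\operatorname{dist}(p,p')+\operatorname{dist}(T_pX_z,T_{p'}X_{z'})+\Big|\frac{\varrho(z',p')}{\varrho(z,p)}-1\Big|\le C\varepsilon^a .$$

*Proof.* The Hausdorff distance between the fibres is continuous and semialgebraic. This gives the first claim.

Let $\Sigma\subset B\times Gr$ be the set of $(z,\Pi)$ for which $\Pi$ fails to meet $X_z$ transversally at points of $\mathcal X^\circ$. It is closed and semialgebraic. Each fibre $\Sigma_z$ is nowhere dense, by Bertini's theorem. Let $b(z,\Pi)$ be the distance to $\Sigma$.

By compactness, the inradius of $\{\Pi:b(z,\Pi)\le r\}$ tends to zero with $r$, uniformly in $z$. Its supremum over $z$ is semialgebraic in $r$, hence at most $Cr^a$. The boundaries of these sets lie in hypersurfaces of bounded degree. By the volume estimate for tubes [YC], the sets have measure at most $Cr^a$.

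Let $\Phi(z,z',\Pi)$ be the left side of the desired inequality, maximized over $p$ and then minimized over bijections. It is continuous and semialgebraic where $b(z,\Pi)b(z',\Pi)>0$, and it vanishes for $z=z'$. The two Łojasiewicz inequalities give
$$b(z,\Pi)^Ab(z',\Pi)^A\,\Phi\le C\varepsilon^a .$$
Now discard those $\Pi$ for which $b(z,\Pi)$ or $b(z',\Pi)$ is less than $\varepsilon^{a/4A}$. ∎

We need one more estimate on $X_z$, where $z$ is as in Proposition 4.1. Put $\kappa=\theta^n/(V\mu_\theta)$, so that $\sup\kappa\ge1$. Since $\operatorname{Ric}\theta\le(n+1)m\theta$, the function $\log\kappa$ is $C\theta$-psh. By (3.1) and Lemma 2.2,
$$\mu_\theta\{\kappa\le r\}\le Cr^a.\tag{4.1}$$

**Proof of Proposition 4.1.** Let $\varepsilon=|z-z'|>0$, and let $a_0$ be the exponent in Lemma 4.2. Take $j$ with $T^{(n+1)j}$ comparable to $\varepsilon^{-a_0/2}$, and put $u=u_j$. Then $X_{z'}$ lies in the neighbourhood of Lemma 4.1. On $X_z$ we have $|u-u_0|\le C\varepsilon^a$, so
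$$\mathcal D(z,\theta+dd^cu)\le\mathcal D(z,\alpha)+C\varepsilon^a .$$
We compare the three terms of $\mathcal D$ at $z$ and at $z'$.

The term $\eta$ is Hölder continuous.

The term $E_\theta(u)$ is the integral of the ambient form
$$\frac{u}{(n+1)V}\sum_i\theta^i\wedge(\theta+dd^cu)^{n-i},$$
whose $C^1$ norm is at most $C\varepsilon^{-a_0/2}$. By Crofton's formula and Lemma 4.2, its integrals over $X_z$ and $X_{z'}$ differ by at most $C\varepsilon^{a_0/2}$.

For the last term, consider first the discarded subspaces $\Pi$. We have $\nu_z=(\int\nu_z)\,\theta^n/V\kappa$ and $|u|\le C$. By (4.1), the share of $\int e^{-u}\nu_z$ coming from these subspaces is at most
$$C\big(r^{-1}\varepsilon^{a_0}+r^a\big)\quad\text{for every }r>0 .$$
We take $r=\varepsilon^{a_0/2}$. For the other subspaces, the values of $e^{-u}\varrho$ at $p$ and $p'$ agree up to a factor $1+O(\varepsilon^a)$. Hence
$$\int_{X_{z'}}e^{-u}\nu_{z'}\ge(1-C\varepsilon^a)\int_{X_z}e^{-u}\nu_z .$$
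The metric $\alpha'=\theta+(1-\varepsilon)\,dd^cu$ is Kähler on $X_{z'}$ and has the required properties. ∎

## §5. Two estimates for the spectral gap

Let $(X,\omega)$ be Kähler–Einstein, with $[X]\in Q_1$ and $e=\dim\operatorname{Aut}(X)$. Let $x\in B_0$ be a normalized point for $\omega$, and let $v$ be a minimal vector in its orbit.

**Proposition 5.1.** *We have $R(v)\ge c\log\frac1\gamma-C$. Moreover, there is a Kähler metric $\beta$ on $X$ with*
$$F(\omega,\beta)\le C,\qquad\bar J(\beta)\ge c\log\tfrac1\gamma-C .$$

*Proof.* We may assume that $\gamma$ is small. Let $\mathcal E$ be the space of dimension $e+1$ spanned by $\Lambda_1$ and one eigenfunction with eigenvalue $\lambda_2$. For $f\in\mathcal E$ with $\|f\|_2=1$, put $\zeta=\nabla^{1,0}f$. Bochner's formula and the usual estimates for eigenfunctions give
$$\|\bar\partial\zeta\|_2^2\le2\gamma,\qquad\|\zeta\|_2\ge1,\qquad|f|+|\zeta|\le C .$$
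On sections of $-kK_X$ define $D_fs=\nabla_\zeta s+kfs$. These operators satisfy the Leibniz rule, and $\bar\partial D_fs=\bar\partial\zeta\cdot\nabla s$ for holomorphic $s$.

For $s\in H_m$, let $T_fs$ be the orthogonal projection of $D_fs$ to $H_m$. Hörmander's estimate and the bound $|\nabla s|\le C\|s\|$ give
$$\|T_fs-D_fs\|\le C\sqrt\gamma\,\|s\|.\tag{5.1}$$
The operator $T_f$ is Hermitian, because $\int(D_fs,s)\,\omega^n=\int(mf-\Delta f)|s|^2\omega^n$. Let $\xi_f\in\mathfrak p$ be the traceless part of its transpose.

We claim that
$$|\xi_f\,x|\le C\gamma^a,\qquad|\xi_f|\ge c.\tag{5.2}$$

Let $\{s_i\}$ be the orthonormal basis that embeds $X$. Let $P$ be a unit polynomial in the ideal of $X_x$, of the degree used to define the Hilbert point. Since $D_f(P(s))=0$,
$$\sum_i\partial_iP(s)\,T_fs_i=\sum_i\partial_iP(s)\,(T_fs_i-D_fs_i).$$
By (5.1), this section has norm at most $C\sqrt\gamma$ in $L^2(\omega^n)$, and hence in $L^2(\theta^n)$. Over $B$, the latter norm is uniformly equivalent to the quotient norm on polynomials modulo the ideal. So $\xi_f$ preserves the ideal up to an error $C\sqrt\gamma$. The Łojasiewicz inequality now gives the first bound in (5.2).

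For the second bound, note that
$$s_i\nabla_\zeta s_j-s_j\nabla_\zeta s_i=s_iD_fs_j-s_jD_fs_i .$$
By (5.1), it follows that $\langle|\zeta|_\theta^2\rangle_\omega\le C(|\xi_f|^2+\gamma)$. Since $\theta\le C\omega$, we have $\theta\ge cr\omega$ on $\{\kappa\ge r\}$. Using (4.1) on the complement, we obtain
$$1\le\|\zeta\|_2^2\le Cr^{-1}(|\xi_f|^2+\gamma)+Cr^a .$$
Fixing $r$ small proves the claim.

The group $G_x$ is self-adjoint by the theorems of Matsushima and Bando–Mabuchi, and $\dim\mathfrak p_x=e$. By (5.2), there is a unit $\xi\in\mathfrak p$ perpendicular to $\mathfrak p_x$ with $|\xi x|\le C\gamma^a$. We have
$$|e^{t\xi}x-x|\le te^{Ct}|\xi x| .$$
So $e^{t\xi}x\in B$ for $t=c\log\frac1\gamma$. As $x$ also lies in $B$, (3.3) gives $ct\le2R(v)+2$.

Finally put $\beta=(e^{t\xi})^*\theta$. By Lemma 3.3, $F(\omega,\beta)\le C$. Every Kähler–Einstein metric on $X_x$ is within bounded oscillation of $h^*\theta$ for some $h\in G_x$. Lemma 3.2, (3.3) and (2.1) give $\bar J(\beta)\ge ct-C$. ∎

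**Proposition 5.2.** *We have $\gamma\le C\,d(X)^a$.*

*Proof.* Put $d_j=\operatorname{dist}([X],\mathcal M_j)$ for $j>e$. Let $\sigma>0$ be a small constant, to be chosen below. The exponents $a_1,\dots,a_4$ that follow do not depend on $\sigma$.

Let $j>e$ be the least index with $d_{j+1}\ge d_j^{\,\sigma}$. It exists because $\mathcal M_j$ is empty for $j>\dim G$. Put $\varepsilon=d_j$. Then $\varepsilon\le d(X)^{\sigma^{j-e-1}}$. So it suffices to bound $\gamma$ by a power of $\varepsilon$, and we may assume that $\varepsilon$ is small.

*Step 1: a nearby variety with more automorphisms.* By the Łojasiewicz inequality, there is $z\in Z$ with
$$\pi z\in\mathcal M_j,\qquad|z-x|\le C\varepsilon^{a_1}.$$
If $\sigma<a_1$, then $\pi z$ lies in the interior of $Q$, and $\operatorname{dist}(\pi z,\mathcal M_{j+1})\ge\frac12\varepsilon^\sigma$. By (3.2) and Lemma 3.1, there is a minimal vector $w$ over $\pi z$ with
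$$\dim G_w=j,\qquad|v-w|\le C\varepsilon^{a_2},\qquad R(w)\le C+A\sigma\log\tfrac1\varepsilon .\tag{5.3}$$

*Step 2: moving $\omega$ towards the closed orbit.* Choose smooth points $z_i\to z$. Proposition 4.1 gives metrics $\beta_i$ on the K-semistable manifolds $X_{z_i}$ with
$$\mathcal D(z_i,\beta_i)\le\mathcal D(x,\omega)+C\varepsilon^{a_3}.$$
Take $\tau_i\to0$, put $\alpha_i=(\beta_i)_{\tau_i}$, and let $y_i\in B_0$ be a normalized point for $\alpha_i$. By Lemma 2.1 and (3.4),
$$\mathcal D(y_i,\alpha_i)\le\mathcal D(x,\omega)+C\varepsilon^{a_3}.\tag{5.4}$$
By Theorem 3.2, a subsequence of $y_i$ converges to a point $y\in B_0$ in the closed orbit over $\pi z$. Thus $y=gw$ with $\ell(g)\le R(w)+1$.

*Step 3: moving back to $X$ in two ways.* Since $j>e$, there is a unit $\xi\in\mathfrak p_w$ perpendicular to $\mathfrak p_v$. Let $L$ be a large constant, and put
$$t=L(R(w)+1),\qquad g_0=g,\qquad g_1=ge^{t\xi}.$$
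Both $g_0$ and $g_1$ send $w$ to $y$. By (5.3),
$$|g_kv-y|\le e^{C(L+1)(R(w)+1)}\varepsilon^{a_2}\le\varepsilon^{a_2/2}\qquad(k=0,1),$$
provided that $\sigma$ is small in terms of $L$, and then $\varepsilon$ is small.

Apply Proposition 4.1 to $y_i$ and $g_kv$, with $i$ large, and pull the resulting metrics back to $X=X_v$. By (5.4) and (3.4), we obtain metrics $\omega_0,\omega_1$ on $X$ with
$$|\omega_k-g_k^*\theta|\le C,\qquad F(\omega,\omega_k)\le C\varepsilon^{a_4}.$$

*Step 4: conclusion.* By Proposition 2.1,
$$\bar J(\omega_k)\le C\big(1+\gamma^{-2n-2}\varepsilon^{a_4}\big).$$
The Kähler–Einstein metrics nearest to $\omega_0$ and to $\omega_1$ differ by some $h\in G_v$. By (2.1) and Lemma 3.2,
$$\ell(ge^{t\xi}hg^{-1})\le C_1\big(1+\gamma^{-2n-2}\varepsilon^{a_4}\big),$$
where $C_1$ does not depend on $L$ or $\sigma$. By (3.3), the left side is at least
$$ct-2\ell(g)\ge(cL-2)(R(w)+1).$$
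Choose $L$ with $cL-2\ge2C_1$, and then choose $\sigma$. We get $\gamma^{2n+2}\le\varepsilon^{a_4}$. ∎

## §6. Proofs of the theorems

We keep the notation of §5. Finitely many sets $Q_1$ cover $\mathcal M$, so all constants are uniform.

**Proof of Theorem 2.** The upper bound is Proposition 5.2. By Proposition 5.1 and Lemma 3.1,
$$c\log\frac1\gamma-C\le R(v)\le C+A\log\frac1{d(X)},$$
which gives the lower bound. ∎

**Proof of Theorem 1.** Lemma 3.1 and Proposition 5.2 give
$$R(v)\le C\log\frac2\gamma.\tag{6.1}$$
Let $\phi\perp\Lambda_1$ and $\beta=\omega+dd^c\phi$, so that $J_\omega(\phi)=\bar J(\beta)$. Put $\alpha=\beta_{\tau_0}$.

The normalized points of $\alpha$ and of $\omega$ both lie in $B\cap Gv$. Identify $X$ with $X_v$. By (3.1), the definition of $R(v)$ and Lemma 3.2, there are $h_1,h_2\in G_v$ with
$$|\alpha-h_1^*\theta|+|\omega-h_2^*\theta|\le C(R(v)+1).$$
So the Kähler–Einstein metric $\omega'=(h_2^{-1}h_1)^*\omega$ satisfies $|\alpha-\omega'|\le C(R(v)+1)$. By (2.1) and Lemma 2.1,
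$$J_\omega(\phi)\le I(\omega',\beta)\le C(R(v)+1)+C\,J(\alpha,\beta)\le C(R(v)+1)+\frac C{\tau_0}F_\omega(\phi).$$
Together with (6.1), this proves (i).

For (ii), take the metric $\beta$ of Proposition 5.1. Pull it back by an automorphism so that $\omega$ minimizes $J(\cdot,\beta)$. This changes neither $F(\omega,\beta)$ nor $\bar J(\beta)$, and the potential of $\beta$ is then perpendicular to $\Lambda_1$. ∎
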